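\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=3.4cm,right=3.4cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\BSO}{BSO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rank}{rank}

\title[Fano varieties with torsion in $H^3$]
{A short proof of the existence of\\ Fano varieties with torsion in $H^3$}
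\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ottem and Rennemo found Fano varieties of Picard rank 1 with
$H^3(X,\ZZ)=\ZZ/2$ in every even dimension $d\ge4$. We give a short,
self-contained proof of their theorem. We define the varieties by one matrix
equation, find coordinates by completing the square, and read off the torsion
from $\pi_1(\SO(4))=\ZZ/2$. We also recover their result that the two coniveau
filtrations differ when $d\ge6$.
\end{abstract}

\maketitle

\section{Introduction}

A smooth complex projective variety $X$ with torsion in $H^3(X,\ZZ)$ cannot be
stably rational. This is how Artin and Mumford \cite{AM} proved the
irrationality of their unirational threefolds. Those threefolds are not Fano,
and Beauville asked whether such torsion ever occurs on a Fano variety. Ottem
and Rennemo showed that it does, and our aim is to give a simpler proof of
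their result.

\begin{theorem}[{\cite[Theorem 1.1]{OR}}]\label{main1}
In every even dimension $d\ge4$ there exists a Fano variety $X$ which has
Picard rank $1$ and satisfies $H^3(X,\ZZ)\cong\ZZ/2$.
\end{theorem}

We use their varieties, presented as follows. Put $n=d/2+3$, and let $L$ be a
general subspace of codimension $2n-1$ in the space of symmetric $n\times n$
matrices. Then $X$ consists of the pairs $(Q,\xi)$ with $0\ne Q\in L$,
$\xi\in\wedge^4\CC^n$ and
\[
\wedge^4Q=\xi\otimes\xi,
\]
taken up to the scaling $(Q,\xi)\mapsto(tQ,t^2\xi)$.

The argument also gives the second theorem of \cite{OR}. Write
$N^1H^3(X,\ZZ)$ for the group of classes which vanish on a dense Zariski open
subset of $X$. Following \cite{BO}, write $\widetilde N^1H^3(X,\ZZ)$ for the
subgroup generated by the classes $f_*\beta$, where $f\colon S\to X$ is a
morphism from a smooth projective $(d-1)$-fold and $\beta\in H^1(S,\ZZ)$.

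\begin{theorem}[{\cite[Theorem 1.2]{OR}}]\label{main2}
If $d\ge6$, the variety $X$ above satisfies
\[
\widetilde N^1H^3(X,\ZZ)=0\quad\text{and}\quad
N^1H^3(X,\ZZ)=H^3(X,\ZZ)\cong\ZZ/2.
\]
\end{theorem}

The variety $X$ is a linear section of a double cover $W$ of the space of
quadrics of rank $\le4$. In \cite{OR}, the cover $W$ is defined by a Stein
factorisation, and its canonical class and its smoothness in rank $\ge3$ are
quoted from Hosono--Takagi \cite{HT}. It is then identified with a GIT
quotient and studied with Luna's slice theorem. The cohomology of $X$ comes
from the integral cohomology of $\BSO(4)$, an equivariant spectral sequence and
the Lefschetz theorem of Goresky--MacPherson. Koll\'ar
(\cite{Kol}, \cite[Appendix A]{OR}) gave a shorter computation, written out for
$d=4$. He analyses the Stein factorisation locally to obtain a smooth conic
bundle, and evaluates a differential in its Leray spectral sequence by
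degenerating the conics.

The point of this paper is that, starting from the equation above, one can do
without all of these tools. Completing the square gives an explicit chart on
the cone over $W$. The chart shows that the cone is smooth in rank $\ge3$, and
that it is there the base of a principal $\SO(4,\CC)$-bundle whose total space
is open in a vector space. This one bundle gives both the canonical class and
the low homotopy groups, for all $d$ at once. The chart also exhibits an open
set on which the torsion class vanishes, replacing the use of Bloch--Srinivas
\cite{BS} in the original proof of Theorem~\ref{main2}. Apart from basic
algebraic geometry and topology, our proof of Theorem~\ref{main1} quotes only
the vanishing of the cohomology of an affine variety above its dimension.

Several ingredients come from earlier work. The idea that the torsion arises
from a free action of an orthogonal group outside a set of high codimension is
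due to Ottem and Rennemo, as is the strategy for Theorem~\ref{main2}. The
equation is a classical relation between orthogonal invariants
\cite[Chapter II]{Weyl}, and related local models of double covers appear in
\cite[Section 1.3]{OG}, \cite[Section 3]{DK} and \cite{Kol}.
Lemma~\ref{lefschetz} follows the duality proof of the Lefschetz theorem
\cite{AF}. A version of that argument for one divisor is used for another
purpose in \cite[Section 4.4]{OR}, and Koll\'ar \cite[proof of Claim 4]{Kol}
suggested applying it to the fourfold.

Section~\ref{geometry} contains the geometry and Section~\ref{topology} the
topology. We deduce Theorem~\ref{main1} in Section~\ref{fano} and prove
Theorem~\ref{main2} in Section~\ref{coniveau}.

\subsection{Notation}
All varieties are complex, and homotopy and (co)homology groups refer to the
classical topology. Fano varieties are smooth and projective. We fix an
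integer $n\ge5$ and put
\[
m=4n-7,\qquad c=2n-1,\qquad d=m-c=2n-6.
\]
Thus $d$ takes every even value $\ge4$. We write $G=\SO(4,\CC)$.

\section{Quadrics of rank four and their double cover}\label{geometry}

Let $V=\CC^n$, with coordinates $x_1,\dots,x_n\in V^\vee$. We regard a
quadratic form $Q\in\Sym^2V^\vee$ as a symmetric matrix. For $4$-element
subsets $I,J\subset\{1,\dots,n\}$, let $Q_{I,J}$ be the corresponding
submatrix, and let $\xi_I$ denote the coordinates of $\xi\in\wedge^4V^\vee$.

\subsection{The double cover}
Let $C\subset\Sym^2V^\vee\times\wedge^4V^\vee$ be the closed subset, with its
reduced structure, defined by
\begin{equation}\label{eq:C}
\det Q_{I,J}=\xi_I\xi_J\qquad\text{for all }I,J.
\end{equation}
These equations say that $\wedge^4Q=\xi\otimes\xi$, so $C$ is preserved by
$\GL(V)$. They force $\rank Q\le4$, because $\wedge^4Q$ has rank
$\binom{\rank Q}{4}$. They determine $\xi$ from $Q$ up to sign, and they give
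$\xi=0$ when $\rank Q\le3$.

Let $\CC^*$ act on $C$ by $t\cdot(Q,\xi)=(tQ,t^2\xi)$, and put
\[
W=(C-0)/\CC^*,
\]
a closed subset of a weighted projective space. As $Q\neq0$ on $C-0$, the map
$C-0\to W$ is a $\CC^*$-bundle, trivial over each open set $\{Q_{ij}\ne0\}$.
Forgetting $\xi$ gives a finite morphism $\sigma\colon W\to\PP(\Sym^2V^\vee)$,
so the pullback $H$ of the hyperplane class is ample.

Let $C^\circ\subset C$ and $W^\circ\subset W$ be the open sets where
$\rank Q\ge3$, and let $\Sigma=W-W^\circ$. A form of rank $\le2$ is a product
of two linear forms, so
\begin{equation}\label{eq:Sigma}
\dim\Sigma\le2n-2=c-1.
\end{equation}

\subsection{The cone as a quotient}
Let $M=(V^\vee)^4$. We view $(l_1,\dots,l_4)\in M$ as a $4\times n$ matrix $A$
with rows $l_i$, and let $G$ act by left multiplication. Define
\[
\pi\colon M\longrightarrow C,\qquad
\pi(l_1,\dots,l_4)=(l_1^2+\dots+l_4^2,\ l_1\wedge\dots\wedge l_4).
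\]
In matrix terms $Q=A^tA$ and $\xi_I=\det A_I$, where $A_I$ consists of the
columns indexed by $I$. So \eqref{eq:C} holds because $Q_{I,J}=A_I^tA_J$. The
map $\pi$ is $G$-invariant and $\GL(V)$-equivariant. Put
$M^\circ=\pi^{-1}(C^\circ)$.

\begin{lemma}\label{chart}
Let $C'\subset C^\circ$ be the open set where the leading principal minors of
$Q$ of sizes $1$, $2$ and $3$ are non-zero. The formulas
\begin{equation}\label{eq:chart}
Q=a_1y_1^2+a_2y_2^2+a_3y_3^2+\frac{y_4^2}{a_1a_2a_3},\qquad
\xi=y_1\wedge y_2\wedge y_3\wedge y_4,
\end{equation}
where $a_i\in\CC^*$ and $y_i\in x_i+\langle x_{i+1},\dots,x_n\rangle$ for
$i\le3$, and $y_4\in\langle x_4,\dots,x_n\rangle$, define an isomorphism
$(\CC^*)^3\times\CC^{4n-9}\to C'$.
\end{lemma}

\begin{proof}
If $b_i^2=a_i$, the pair \eqref{eq:chart} is the image under $\pi$ of
\begin{equation}\label{eq:section}
\bigl(b_1y_1,\ b_2y_2,\ b_3y_3,\ (b_1b_2b_3)^{-1}y_4\bigr).
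\end{equation}
Its three leading minors are $a_1$, $a_1a_2$ and $a_1a_2a_3$, so it lies
in $C'$.

Conversely, let $(Q,\xi)\in C'$. Completing the square three times gives
\[
Q=a_1y_1^2+a_2y_2^2+a_3y_3^2+Q'(x_4,\dots,x_n),
\]
where the $a_i$ and $y_i$ are unique and depend regularly on $Q$. Since
$\rank Q\le4$, we have $\rank Q'\le1$, so $Q'=y_4^2/(a_1a_2a_3)$ for some
$y_4$. As $Q$ determines $\xi$ up to sign, we can choose the sign of $y_4$ so
that $\xi=y_1\wedge\dots\wedge y_4$. Comparing coefficients then gives
$y_4=\sum_{j\ge4}\xi_{123j}\,x_j$. Hence $y_4$ is also unique, and depends
regularly on $(Q,\xi)$.
\end{proof}

\begin{proposition}\label{bundle}
The variety $C^\circ$ is smooth of dimension $m+1$, and
$\pi\colon M^\circ\to C^\circ$ is a holomorphic principal $G$-bundle.
\end{proposition}

\begin{proof}
Let $p=(Q,\xi)\in C^\circ$. Using $\GL(V)$, we may assume that the upper left
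$3\times3$ block of $Q$ is the identity. Then $p\in C'$, so $C^\circ$ is smooth
of dimension $4n-6$ at $p$. Choosing holomorphic square roots $b_i$ near $p$,
we get a local section $s$ of $\pi$ from \eqref{eq:section}.

If $\pi(A)=p$, the first three columns of $A$ are orthonormal, so exactly one
$g\in G$ takes them to the standard vectors $e_1,e_2,e_3$. For $j\ge4$, the
$j$-th column of $gA$ must then be $(Q_{1j},Q_{2j},Q_{3j},\xi_{123j})^t$, so
$gA$ depends only on $p$. Thus $G$ acts simply transitively on every fibre over
$C^\circ$. The map $(g,u)\mapsto g\,s(u)$ is therefore a holomorphic bijection
between manifolds, and gives a local trivialisation.
\end{proof}

In particular $W^\circ$ is smooth of dimension $m$, and $\dim W=m$ by
\eqref{eq:Sigma}.

\begin{proposition}\label{canonical}
As holomorphic line bundles, $K_{W^\circ}=-2nH$.
\end{proposition}

\begin{proof}
Let $\Omega$ be a constant volume form on $M\cong\CC^{4n}$. A basis of the Lie
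algebra of $G$ gives linear vector fields $\theta_1,\dots,\theta_6$ on $M$,
which frame the tangent spaces to the fibres of $M^\circ\to C^\circ$. Both
$\Omega$ and $\theta_1\wedge\dots\wedge\theta_6$ are $G$-invariant, since $G$
has no non-trivial characters. Their contraction therefore descends to a
nowhere vanishing form $\omega$ of top degree on $C^\circ$.

Scaling $M$ by $\lambda$ preserves the $\theta_i$, multiplies $\Omega$ by
$\lambda^{4n}$, and induces the action of $t=\lambda^2$ on $C$. So $\omega$ has
weight $2n$. Just as for projective space, contracting $\omega$ with the vector
field of the $\CC^*$-action gives a nowhere vanishing section of
$K_{W^\circ}+2nH$.
\end{proof}

\subsection{Linear sections}

\begin{definition}\label{defX}
Let $X=H_1\cap\dots\cap H_c\subset W$, where the $H_j$ are the pullbacks under
$\sigma$ of $c=2n-1$ general hyperplanes.
\end{definition}

By \eqref{eq:Sigma}, $X$ misses $\Sigma$. It is non-empty since $H$ is ample,
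and by Bertini's theorem it is a smooth projective subvariety of $W^\circ$ of
dimension $d$.

\begin{remark}
The map $\pi$ is onto $C$, and its components generate the invariant ring
$\CC[M]^G$ \cite[Chapter II]{Weyl}. So $W=\Proj\CC[M]^G$, and by
\cite[Section 2.2]{OR} our $W$ and $X$ are the varieties called $W_{4,n}$ and
$X_{n,2n-1}$ there. The proofs below do not use this identification.
\end{remark}

\section{Homotopy and cohomology computations}\label{topology}

\subsection{Cohomology of $W^\circ$}

\begin{lemma}\label{connected}
The space $M^\circ$ is $d$-connected.
\end{lemma}

\begin{proof}
Let $A\in M-M^\circ$, and let $E\subset\CC^4$ be the span of its columns. The
standard quadratic form has rank $\le2$ on $E$, so $\dim E\le3$. Moreover
$E^\perp$ contains an isotropic vector $v\ne0$. This is clear if $\dim E\le2$,
and if $\dim E=3$ we take $v$ in the radical $E\cap E^\perp$.

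The isotropic lines form a quadric surface, and for each of them the equation
$v^tA=0$ imposes $n$ independent linear conditions on $A$. Hence $M-M^\circ$
has real codimension at least $2(n-2)=d+2$ in the vector space $M$. By general
position, any sphere of dimension $\le d$ in $M^\circ$ bounds a ball in
$M^\circ$.
\end{proof}

\begin{proposition}\label{cohomology}
The space $W^\circ$ is connected, with
\[
H^2(W^\circ,\ZZ)\cong\ZZ\quad\text{and}\quad H^3(W^\circ,\ZZ)\cong\ZZ/2.
\]
The pullback $H^3(W^\circ,\ZZ)\to H^3(C^\circ,\ZZ)$ is an isomorphism.
\end{proposition}

\begin{proof}
Both $C^\circ$ and $W^\circ$ are connected, being images of $M^\circ$. The
group $G$ deformation retracts onto the compact group $\SO(4)$, which is doubly
covered by $S^3\times S^3$. By Lemma~\ref{connected}, the homotopy sequence of
$M^\circ\to C^\circ$ gives $\pi_i(C^\circ)\cong\pi_{i-1}(G)$ for $1\le i\le3$,
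that is,
\[
\pi_1(C^\circ)=0,\qquad\pi_2(C^\circ)=\ZZ/2,\qquad\pi_3(C^\circ)=0.
\]
The homotopy sequence of the $\CC^*$-bundle $C^\circ\to W^\circ$ now gives
$\pi_1(W^\circ)=\pi_3(W^\circ)=0$ and a split exact sequence
\begin{equation}\label{eq:pi2}
0\longrightarrow\pi_2(C^\circ)\longrightarrow\pi_2(W^\circ)
\longrightarrow\ZZ\longrightarrow0.
\end{equation}
For a simply connected space, the Hurewicz map is bijective in degree $2$ and
surjective in degree $3$ \cite[Theorem 4.32 and Section 4.2, Exercise 23]{Hat}.
So both spaces have $H_1=H_3=0$ and $H_2=\pi_2$. By universal coefficients,
their integral cohomology is given functorially by
$H^2=\operatorname{Hom}(\pi_2,\ZZ)$ and $H^3=\Ext(\pi_2,\ZZ)$. The claims
follow from \eqref{eq:pi2}.
\end{proof}

\subsection{Cohomology of the linear section}
We use Artin's vanishing theorem \cite[Theorem 3.1.13]{Laz}: if $U$ is an
affine variety, possibly singular, then $H^k(U,\ZZ)=0$ for $k>\dim U$.

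\begin{lemma}\label{lefschetz}
For any abelian group $R$, the restriction $H^i(W^\circ,R)\to H^i(X,R)$ is
bijective for $i<d$ and injective for $i=d$.
\end{lemma}

\begin{proof}
By universal coefficients it suffices to show that $H_i(W^\circ,X)=0$ for
$i\le d$, where from now on coefficients are in $\ZZ$.

The set $W-X$ is the union of the $c$ affine open sets $W-H_j$, and all their
intersections are affine. Artin's theorem and induction with the
Mayer--Vietoris sequence give $H^k(W-X)=0$ for $k\ge m+c$. For such $k$ we also
have $H^{k-1}(\Sigma)=0$, since $\Sigma$ has real dimension at most
$2c-2<m+c-1$. Hence
\[
H^k(W-X,\Sigma)=0\qquad\text{for }k\ge m+c=2m-d.
\]
By the exact sequence of the triple $(W,W-X,\Sigma)$, the map
\[
H^{2m-i}(W,W-X)\longrightarrow H^{2m-i}(W,\Sigma)
\]
is bijective for $i<d$ and surjective for $i=d$. By excision and the
compactness of $W$, this is the natural map
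$H^{2m-i}(W^\circ,W^\circ-X)\to H^{2m-i}_{\mathrm{cpt}}(W^\circ)$ to cohomology
with compact supports. As $X$ is a compact submanifold of the oriented
$2m$-manifold $W^\circ$, Poincar\'e duality identifies it with
$H_i(X)\to H_i(W^\circ)$. This gives the required vanishing.
\end{proof}

\section{The Fano varieties}\label{fano}

Theorem~\ref{main1} now follows, in this more precise form.

\begin{theorem}\label{precise1}
For $n\ge5$, the variety $X$ of Definition~\ref{defX} is a Fano variety of
dimension $2n-6$ and Picard rank $1$, with $-K_X=H$ and
$H^3(X,\ZZ)\cong\ZZ/2$.
\end{theorem}

\begin{proof}
We have seen that $X$ is smooth and projective of dimension $d=2n-6$.
Proposition~\ref{canonical} and adjunction give $-K_X=(2n-c)H=H$, which is
ample. Since $d\ge4$, Proposition~\ref{cohomology} and Lemma~\ref{lefschetz}
show that $X$ is connected, with $H^2(X,\ZZ)\cong\ZZ$ and
$H^3(X,\ZZ)\cong\ZZ/2$. In particular its Picard rank is $1$.
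\end{proof}

\section{Proof of Theorem \ref{main2}}\label{coniveau}

We need the following obstruction of Benoist and Ottem, whose short proof we
recall. A bar denotes reduction modulo $2$.

\begin{proposition}[{\cite[Proposition 3.5]{BO}}]\label{obstruction}
Every $\gamma\in\widetilde N^1H^3(X,\ZZ)$ satisfies $\bar\gamma^2=0$.
\end{proposition}

\begin{proof}
Squaring is additive modulo $2$, so we may take $\gamma=f_*\beta$ with
$f\colon S\to X$ and $\beta\in H^1(S,\ZZ)$ as in the introduction. The relative
Wu formula \cite[Satz 3.2]{AH} for the total Steenrod square reads
\[
\Sq(f_*\bar\beta)=f_*\bigl(\Sq(\bar\beta)\cdot w(f^*T_X-T_S)\bigr).
\]
Here $\Sq(\bar\beta)=\bar\beta$, because $\bar\beta$ has degree $1$ and
$\Sq^1$ kills reductions of integral classes. The Stiefel--Whitney classes of
complex bundles lie in even degrees. So the right side lies in odd degrees, and
the degree $6$ term $\Sq^3\bar\gamma=\bar\gamma^2$ on the left vanishes.
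\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $\alpha$ be the generator of $H^3(W^\circ,\ZZ)$, so that $\alpha|_X$
generates $H^3(X,\ZZ)$.

Choose coordinates on $V$ so that $X$ meets the open set $W'=C'/\CC^*$.
Normalising $a_1=1$ in Lemma~\ref{chart} gives
$W'\cong(\CC^*)^2\times\CC^{4n-9}$, and hence $H^3(W',\ZZ)=0$. So $\alpha$
vanishes on $X\cap W'$, which proves that $N^1H^3(X,\ZZ)=H^3(X,\ZZ)$.

The classifying map $C^\circ\to\mathrm BG\simeq\BSO(4)$ of the bundle $\pi$ has
homotopy fibre $M^\circ$. By Lemma~\ref{connected}, the ring
$H^*(C^\circ,\ZZ/2)$ therefore agrees in degrees $\le d$ with
\[
H^*(\BSO(4),\ZZ/2)=\ZZ/2\,[w_2,w_3,w_4],
\]
a polynomial ring with $\deg w_i=i$ \cite[Theorem 12.4]{MS}. By
Proposition~\ref{cohomology}, the pullback of $\alpha$ generates
$H^3(C^\circ,\ZZ)\cong\ZZ/2$. It is not divisible by $2$, so its reduction is
non-zero and must be $w_3$. As $d\ge6$, the class $w_3^2$ is non-zero on
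$C^\circ$. Hence $\bar\alpha^2\ne0$ on $W^\circ$, and by Lemma~\ref{lefschetz}
also on $X$. Proposition~\ref{obstruction} now gives
$\widetilde N^1H^3(X,\ZZ)=0$.
\end{proof}

\end{document}
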